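\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\bO{{\bf 0}}
\def\bz{{\bf z}}
\def\ee{\varepsilon}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\R{\mathbb{R}}
\def\tf{\tilde{f}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Area-expanding border-collision bifurcations generically create two-dimensional chaotic attractors.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
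The fixed point at a border-collision bifurcation of a planar map can be asymptotically stable although both smooth components of the map expand area. Simpson suggested that the attractors created in this situation are robustly chaotic. We prove this in a strong form. For an open and dense set of the normal form parameters concerned, and for arbitrary $C^2$ higher order terms, almost every nearby orbit is governed by one of finitely many absolutely continuous invariant measures, each exponentially mixing up to a period. The parameter set contains all rational points that meet an explicit divisibility condition. The same description of bounded orbits holds for an open and dense set of area-expanding piecewise-linear maps of the plane with any number of pieces. No invariant cone, hyperbolicity, or transversality is assumed. The main step is an entropy theorem for products of $2 \times 2$ matrices driven by an arbitrary ergodic process: if the matrices are rational and generate a free group projectively, and the entropy is at most the gap between the Lyapunov exponents, then the unstable direction and the future determine the past.
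\end{abstract}

\section{Introduction}
\label{sec:intro}

Maps that are continuous but only piecewise-smooth are used to model power converters, mechanical systems with friction, and many other processes that switch between regimes \cite{DiBu08}. Their characteristic local bifurcation is the border-collision, in which a fixed point meets a switching manifold \cite{Si16}. In two dimensions, with $\bz = (x,y)$, a generic bifurcation of this type can be brought to the form
\begin{equation}
f_\mu(\bz) = \begin{cases}
A_L \bz + (\mu,0) + E_L(\bz;\mu), & x \le 0, \\
A_R \bz + (\mu,0) + E_R(\bz;\mu), & x \ge 0,
\end{cases}
\qquad
A_J = \begin{bmatrix} \tau_J & 1 \\ -\delta_J & 0 \end{bmatrix}.
\label{eq:f}
\end{equation}
We assume that $E_L$ and $E_R$ are $C^2$ and vanish, together with their first derivatives, at $(\bO;0)$. Without these terms \eqref{eq:f} is the border-collision normal form \cite{NuYo92}. We write $g$ for the normal form with $\mu = 0$.

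The central problem is to say what attractors exist for small $\mu \ne 0$. Simpson \cite{Si16d} approached this through the stability of $\bO$ for $g$. He found that $\bO$ can be asymptotically stable when $|\delta_L|, |\delta_R| > 1$, and ended by suggesting that the resulting attractors could be proved to be robustly chaotic. In \cite{Si20} he showed that a local attractor is indeed created, and bounded the largest Lyapunov exponent from below in terms of the determinants. Such a bound does not tell us whether typical orbits have well-defined statistics, whether there are finitely many attractors, or how large they are.

These questions have been answered under two kinds of extra assumption. The first is expansion in every direction. Piecewise-linear maps with this property have absolutely continuous invariant measures \cite{Bu99,Ts01}, and Glendinning used this to obtain two-dimensional attractors of the normal form \cite{Gl15,Gl16}, see also \cite{GlWo11}. The second is a uniformly expanded cone field, combined with transversality between overlapping images. This method is due to Tsujii \cite{Ts01b,Ts05}, and was applied to piecewise-linear maps of Belykh type by Persson \cite{Pe08}. Neither assumption is natural for \eqref{eq:f}. In the examples of \cite{Si16d} one matrix has a contracting eigenvalue and the other rotates, and attractors of the normal form can contain both saddles and repellers \cite{GlSi22}. Also there are only four parameters, so one cannot remove tangencies by local perturbations as in \cite{Ts05}.

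Here we show that area-expansion alone is generically enough. Let $\cS$ be the set of all $(\tau_L,\delta_L,\tau_R,\delta_R)$ with $|\delta_L|, |\delta_R| > 1$ for which $\bO$ is an asymptotically stable fixed point of $g$. This set is open and non-empty, see \S\ref{sec:bcnf}. We single out the rational parameter points for which, for some prime $p$,
\begin{equation}
|\delta_R|_p < |\delta_L|_p = 1 < |\tau_L|_p < |\tau_R|_p \,,
\label{eq:padic}
\end{equation}
where $|\cdot|_p$ is the $p$-adic absolute value. These points are dense in $\R^4$. Below, {\em acip} stands for absolutely continuous invariant probability measure.

\begin{theorem}
There is an open and dense subset $\cU \subset \cS$, containing every rational point of $\cS$ that satisfies \eqref{eq:padic}, with the following property. For every family \eqref{eq:f} with parameters in $\cU$ there exist $r, R, c, \mu_0 > 0$ such that, whenever $0 < |\mu| < \mu_0$, the map $f_\mu$ has ergodic acips $\nu_1,\ldots,\nu_m$, with $1 \le m \le \frac{1}{c}$, for which
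\begin{enumerate}
\item Lebesgue almost every $\bz$ with $\| \bz \| \le r$ belongs to the basin of some $\nu_j$;
\item the support of each $\nu_j$ lies within $R |\mu|$ of $\bO$ and has area at least $c \mu^2$;
\item each $\nu_j$ has a positive Lyapunov exponent and is exponentially mixing up to a period.
\end{enumerate}
\label{th:main}
\end{theorem}

Theorem \ref{th:main} follows from a result on planar maps with any number of pieces, stated in \S\ref{sec:general}. The proof of that result has three steps. In \S\ref{sec:direction} we show that the unstable direction of a matrix product remembers the past. This is a statement in the spirit of Hochman's theorem on overlaps \cite{Ho14}. Its closest predecessors are \cite{HoSo17}, for independent matrices, and \cite{JoRa21}, for ergodic measures on self-similar sets. We need it for every ergodic process and without uniform hyperbolicity, and we give a direct proof. In \S\ref{sec:folding} we deduce that no invariant measure folds faster than it expands area, and hence that the map is {\em virtually expanding}. This notion was introduced by Tsujii \cite{Ts23}, who showed that for smooth covering maps it makes the transfer operator quasi-compact. It has since been used as a hypothesis for generalised horseshoes \cite{FaHe26}. In \S\ref{sec:transfer} we prove quasi-compactness in the presence of switching manifolds and nonlinear terms.

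Section \ref{sec:bcnf} returns to the normal form. There we prove Theorem \ref{th:main}, give examples, and verify the conjecture on eigenvalues made in \cite[\S 8]{Si16d}. Section \ref{sec:conc} lists what remains open, and Appendix \ref{app:proofs} contains three shorter proofs.

Throughout, $B_r$ is the closed disc of radius $r$ about $\bO$, and logarithms are to base $2$. We write $H$ for Shannon entropy and $I$ for mutual information. The space of directions (lines through $\bO$) is identified with the circle $\R/\mathbb{Z}$ by dividing angles by $\pi$. For a direction $\xi$, $|A \xi|$ is the length of the image under $A$ of a unit vector in $\xi$.

\section{Area-expanding piecewise-linear maps}
\label{sec:general}

Let $\Sigma$ be a finite union of lines in $\R^2$. Partition $\R^2 \setminus \Sigma$ into finitely many {\em pieces} $P_J$, $J \in \cA$, each a union of connected components of $\R^2 \setminus \Sigma$. We consider maps
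\begin{equation}
f(\bz) = f_J(\bz) = A_J \bz + b_J \quad {\rm for~} \bz \in P_J \,,
\label{eq:pwl}
\end{equation}
that are {\em area-expanding}, meaning $|\det A_J| > 1$ for all $J$. Continuity is not required. For a word $w = w_0 \cdots w_{n-1}$ let $f_w = f_{w_{n-1}} \circ \cdots \circ f_{w_0}$, and let $A_w$ be its matrix. Given a sequence $(w_n)$, we write $w_{[j,k)} = w_j \cdots w_{k-1}$, and $A_{[j,k)}$ for the matrix of this word. A {\em path} is a finite or infinite sequence $(\bz_n,w_n)$ with $\bz_n \in \overline{P}_{w_n}$ and $\bz_{n+1} = f_{w_n}(\bz_n)$. We use two non-degeneracy conditions.
\begin{itemize}
\item[(A)] There is an integer $N_0$ such that every path has $\bz_n \in \Sigma$ for at most $N_0$ values of $n$.
\item[(B)] There is an integer $C_0$ such that, for every $n \ge 1$ and every direction $\xi$, any arc of length $2^{-C_0 n}$ contains $A_w^{-1} \xi$ for at most $C_0 n$ words $w$ of length $n$.
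\end{itemize}

\begin{definition}
The {\em basin} of an invariant probability measure $\nu$ of a map $F$ is the set of $\bz$ for which $\frac{1}{n} \sum_{k<n} \varphi(F^k(\bz)) \to \int \varphi \,d\nu$ for all bounded continuous $\varphi$. We say that $\nu$ is {\em exponentially mixing up to a period} if it is the average of $\ell$ probability measures that are cyclically permuted by $F$, and there exists $\theta < 1$ such that each of these measures $\nu'$ satisfies
\[
\int \varphi \cdot (\psi \circ F^{\ell n}) \,d\nu' - \int \varphi \,d\nu' \int \psi \,d\nu' = O(\theta^n)
\]
for all Lipschitz $\varphi$ and bounded measurable $\psi$.
\end{definition}

\begin{theorem}
Let $f$ be an area-expanding map \eqref{eq:pwl} satisfying {\rm (A)} and {\rm (B)}, and let $R > 0$. There exist $s, \ee, K > 0$ such that the following holds for every map $\tf$ that has the same pieces as $f$ and components satisfying $\| \tf_J - f_J \|_{C^2(B_{2R})} < \ee$.
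\begin{enumerate}
\item Every acip of $\tf$ supported in $B_R$ has a density of norm at most $K$ in the Sobolev space $H^s(\R^2)$, and its support has area at least $K^{-2}$. At most $\pi R^2 K^2$ of these acips are ergodic.
\item Almost every point whose forward orbit stays in $B_R$ belongs to the basin of one of these ergodic acips.
\item Each of these ergodic acips has a positive Lyapunov exponent and is exponentially mixing up to a period.
\end{enumerate}
\label{th:general}
\end{theorem}

The conditions are imposed on $f$ only, while the conclusion holds on a neighbourhood of $f$. So it is enough to check the conditions on a dense set, and for this we use rational matrices.

\begin{lemma}
If the $A_J$ are scalar multiples of rational matrices and freely generate a free subgroup of ${\rm PGL}_2(\R)$, then {\rm (B)} holds.
\label{le:free}
\end{lemma}

\begin{corollary}
Fix the pieces $P_J$ and $R > 0$. The conclusion of Theorem \ref{th:general} holds for an open and dense set of area-expanding maps \eqref{eq:pwl}.
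\label{co:dense}
\end{corollary}

Both results are proved in Appendix \ref{app:proofs}.

\section{The relationship between unstable directions and past itineraries}
\label{sec:direction}

This section involves only the matrices. Let $(w_n)_{n \in \mathbb{Z}}$ be an ergodic stationary process in $\cA$, and let $\cF_k$ be the $\sigma$-algebra generated by $(w_n)_{n \ge -k}$. The entropy of the process is $h = H(w_{-1} | \cF_0)$. Let $\chi_1 \ge \chi_2$ be the Lyapunov exponents of $A_{[0,n)}$, and suppose $\Lambda = \chi_1 - \chi_2 > 0$. Oseledets' theorem provides unstable directions $\xi_n$, determined by $(w_k)_{k<n}$, with $\xi_{n+1} = A_{w_n} \xi_n$. Put
\[
h_* = H(w_{-1} \,|\, \cF_0, \xi_0).
\]
Since $(\cF_k,\xi_0)$ and $(\cF_k,\xi_{-k})$ carry the same information, $H(w_{[-n,0)} | \cF_0, \xi_0) = n h_*$.

\begin{theorem}
Suppose {\rm (B)} holds and $\Lambda > 0$. Then $h_* \le \max(0, h - \Lambda)$. In particular, if $h \le \Lambda$ then $\xi_0$ and $(w_n)_{n \ge 0}$ almost surely determine $(w_n)_{n<0}$.
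\label{th:direction}
\end{theorem}

Let $\lambda$ be the law of $\xi_0$. We will show that if $h - h_* < \Lambda$ then $\lambda$ is sparse at most scales, whereas if $h_* > 0$ then at a positive proportion of scales $\lambda$ is nearly preserved, up to a factor, by a translation. The use of this opposition comes from \cite{Ho14}, and the role of $h - h_*$ is as in \cite{FeHu09}.

Let $\kappa(A) = \| A \| \| A^{-1} \|$. The map induced by $A$ on directions has derivative $\det A / |A \xi|^2$, whose modulus lies between $1/\kappa(A)$ and $\kappa(A)$. Put $t_k = \lceil \log \kappa(A_{[-k,0)}) \rceil$ and $b = \max_J \lceil \log \kappa(A_J) \rceil$, so $t_0 = 0$ and $t_{k+1} \le t_k + b$. Let $\alpha(w)$ be the direction of the major axis of the ellipse $A_w B_1$. By Oseledets' theorem, almost surely
\begin{gather}
t_n = \Lambda n + o(n), \qquad \log |A_{[-n,0)} \xi_{-n}| = \chi_1 n + o(n), \qquad
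\inf_{n \ge 0} \frac{|A_{[0,n)} \xi_0|}{\| A_{[0,n)} \|} > 0, \label{eq:osel} \\
{\rm dist} \big( \alpha(w_{[-n,0)}), \xi_0 \big) \le 2^{-\Lambda n + o(n)}. \label{eq:axis}
\end{gather}

Let $X_i$ be the dyadic interval of length $2^{-i}$, or {\em level} $i$, that contains $\xi_0$. By Fubini's theorem we can place the origin of the circle so that $\lambda$-almost every point is normal to base $2$. Then dyadic endpoints have no mass and, for $0 < \gamma < \frac{1}{2}$,
\begin{equation}
\frac{1}{N} \sum_{i<N} \Pb \big( \xi_0 {\rm ~is~within~} \gamma 2^{-i} {\rm ~of~an~endpoint~of~} X_i \big) \to 2 \gamma \quad {\rm as~} N \to \infty.
\label{eq:normal}
\end{equation}
We write $B(x,r)$ for the closed arc of radius $r$ about $x$. Given $n$, we use the stopping times
\[
T(i) = \min \big( n, \,\min \{ k \ge 0 ~|~ t_k > i \} \big), \qquad i \in \mathbb{Z}.
\]
The first lemma says that recent symbols tell us little about the fine structure of $\xi_0$.

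\begin{lemma}
There is a sequence $\epsilon_M \to 0$ such that, for each fixed $m \ge 1$, as $N \to \infty$,
\begin{align}
\sum_{i<N} I(\cF_0 ; X_{i+m} | X_i) &= o(N), \label{eq:info1} \\
\sum_{i<N} I(\cF_{T(i-M)} ; X_{i+m} | X_i) &\le o(N) + n (\epsilon_M + \cdots + \epsilon_{M+m-1}), \label{eq:info2}
\end{align}
uniformly in $n \ge 1$ and $M \ge 0$.
\label{le:info}
\end{lemma}

\begin{proof}
Let $k = \lceil 2N/\Lambda \rceil$ and $W = w_{[-k,0)}$. By \eqref{eq:axis}, with probability tending to $1$ the interval $X_N$ is one of three intervals determined by $W$. So $H(X_N | W) = o(N)$, and
\[
I(\cF_0 ; X_N) \le I(\cF_0 ; W) + H(X_N | W) = H(W) - k h + o(N) = o(N).
\]
The sum in \eqref{eq:info1} telescopes and is at most $m I(\cF_0 ; X_{N+m})$. This proves \eqref{eq:info1}.

Let $a(k,j) \ge 0$ be the mutual information of $w_{-k-1}$ and $X_{j+1}$ given $X_j$, computed under the law $\Pb(\cdot | \cF_k)$. This is an $\cF_k$-measurable random variable, as is $t_k$. By the chain rule,
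\[
\E \sum_{j \ge t_k + M} a(k,j) = H(w_{-k-1} | \cF_k, X_{t_k+M}) - h_* \,.
\]
Let $\epsilon_M$ be the supremum of this quantity over $k$. The data $(\cF_k, X_{t_k+M})$ locate $\xi_{-k}$ to within $2^{-M}$. So for fixed $j$ they determine the level $j$ interval of $\xi_{-k}$, with an error probability that tends to $0$ as $M \to \infty$ uniformly in $k$. By Fano's inequality and stationarity, $\limsup_M \epsilon_M \le H(w_{-1} | \cF_0, X_j) - h_*$. Letting $j \to \infty$ gives $\epsilon_M \to 0$.

For a stopping time $T \le n$ the chain rule gives
\[
I(\cF_T ; X_{i+m} | X_i) = I(\cF_0 ; X_{i+m} | X_i) + \E \sum_{k<T} \sum_{l<m} a(k,i+l).
\]
If $k < T(i-M)$ then $k < n$ and $i \ge t_k + M$. Summing over $i$ gives \eqref{eq:info2}.
\end{proof}

For the rest of this section $i$ is uniformly distributed on $\{ 0,\ldots,N-1 \}$ and independent of the process, and $r = 2^{-i}$.

\begin{lemma}
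Suppose $h - h_* < \Lambda$. For every $\gamma > 0$ there exist arbitrarily large $K$ such that, for all sufficiently large $N$,
\[
\Pb \Big( \lambda(B(\xi_0,K r)) > \gamma K \lambda(B(\xi_0,r)) \Big) < \gamma.
\]
\label{le:sparse}
\end{lemma}

\begin{proof}
Fix $\frac{h - h_*}{\Lambda} < \beta_0 < \beta_1 < \beta < 1$. We first find an $\cF_0$-measurable list $S_m$ of at most $2^{\beta_0 m}$ intervals of level $m$ with $\Pb(X_m \in S_m) \to 1$. Take $\sigma > 0$ small, $k = \lceil m/(\Lambda - \sigma) \rceil$, $W = w_{[-k,0)}$, and $e = 2^{-(h - h_* + \sigma) k}$. Let $\cV$ be the set of words $w$ of length $k$ with
\[
{\rm dist}(\alpha(w),\xi_0) \le 2^{-m}, \qquad \Pb(W = w | \cF_0) \ge e \,\Pb(W = w | \cF_0, \xi_0).
\]
At the realised word, the logarithms of these two probabilities are Birkhoff sums with means $-k h$ and $-k h_*$. Together with \eqref{eq:axis} this gives $\Pb(W \in \cV) \to 1$. So with probability tending to $1$ we have $\Pb(W \in \cV | \cF_0, \xi_0) \ge \frac{1}{2}$. In that case the law of $\alpha(W)$ given $\cF_0$ assigns mass at least $e/2$ to the union of $X_m$ and its two neighbours. At most $6/e$ intervals have this property, and we let $S_m$ consist of them. For small $\sigma$ and large $m$ we have $6/e \le 2^{\beta_0 m}$.

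Let $\Omega_m$ be the event that $X_m \in S_m$ and that the infimum in \eqref{eq:osel} is at least $\frac{1}{m}$. Then $\Pb(\Omega_m) \to 1$. Put $n = \lceil 2N/\Lambda \rceil$ and $T = T(i)$. Call an event {\em likely} if its probability tends to $1$ when first $N \to \infty$ and then $m \to \infty$. By \eqref{eq:osel}, $T < n$ is likely. For each realisation, each $k < n$ equals $T(i)$ for at most $b$ values of $i$. So the probability that $T < n$ and the process seen from time $-T$ is not in $\Omega_m$ is at most $\frac{b n}{N}(1 - \Pb(\Omega_m))$.

Thus it is likely that $T < n$ and the process seen from time $-T$ is in $\Omega_m$. Suppose so, and let $A = A_{[-T,0)}$. Then $\kappa(A) > 2^i$. For large $m$ we have $|A \xi| \ge \| A \|/(2m)$ throughout the level $m$ interval of $\xi_{-T}$, so $A$ maps this interval to an arc of length at most $4 m^2 2^{-i-m}$. Hence it is likely that $X_{i+m}$ belongs to a list, determined by $i$ and $\cF_T$, of at most $(4 m^2 + 2) 2^{\beta_0 m}$ intervals. Writing $\Pb(X_{i+m} | \cdot)$ for the conditional probability of the realised interval, it is therefore likely that
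\[
\Pb(X_{i+m} | \cF_T, X_i) \ge \Pb(X_{i+m} | \cF_T) \ge 2^{-\beta_1 m}.
\]
Let $Z = \log \frac{\Pb(X_{i+m} | \cF_T, X_i)}{\Pb(X_{i+m} | X_i)}$. By \eqref{eq:info2} with $M = 0$, $\limsup_N \E Z = o(m)$. Also $\E 2^{-Z} \le 1$, so the negative part of $Z$ has mean at most $2$. By Markov's inequality $Z \le (\beta - \beta_1) m$ is likely. Hence $\lambda(X_i) \le 2^{\beta m} \lambda(X_{i+m})$ is likely, and the same is true with $i-m$ in place of $i$.

Finally let $K = 2^m/m$. We always have $X_i \subset B(\xi_0,r)$, and by \eqref{eq:normal} it is likely that $B(\xi_0,K r) \subset X_{i-m}$. Since $2^{\beta m} = o(K)$, the result follows.
\end{proof}

To compare measures near different points, let $\varphi(t) = \max(0,\min(1,2-|t|))$. For a measure $\lambda'$ on the circle, a point $x$ in its support, and $a \ne 0$, define the {\em profile}
\[
\Phi(\lambda',x,a)(y) = \frac{\int \varphi \big( \frac{t-x}{a} - y \big) \,d\lambda'(t)}{\int \varphi \big( \frac{t-x}{a} \big) \,d\lambda'(t)}, \qquad y \in \R,
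\]
where $t - x$ is taken in $[-\frac{1}{2},\frac{1}{2})$. From now on $N = C_0 n$, with $C_0$ as in (B), and $n \to \infty$. For random functions of $y$ we write $U \approx V$ if $\sup_{|y| \le K} |U - V| \to 0$ in probability for every $K$. Let
\[
W = w_{[-n,0)}, \qquad \xi = \xi_0, \qquad \eta = \xi_{-n}, \qquad q = \det A_W / |A_W \eta|^2.
\]
Thus $A_W$ maps $\eta$ to $\xi$ with derivative $q$, and $-\log |q| = \Lambda n + o(n)$ by \eqref{eq:osel}.

\begin{lemma}
We have $\Phi(\lambda,\eta,r) \approx \Phi(\lambda,\xi,q r)$. Also, for $(x,a) = (\eta,r)$ or $(\xi,q r)$ and each fixed $K$, the ratio $\lambda(B(x,K|a|)) / \lambda(B(x,|a|))$ is bounded in probability as $n \to \infty$.
\label{le:profile}
\end{lemma}

\begin{proof}
In both cases $x$ has law $\lambda$. Let $\lambda_x$ be the law of $x$ given $\cF_n$, let $D_k$ be the level $k$ interval containing $x$, and let $j = \lceil -\log |a| \rceil$. Then $j \to \infty$ in probability, $j \le N + b n$, and $j - i$ depends only on the process. Hence any random set $\mathcal{B}$ of levels that depends only on the process satisfies $\Pb(j \in \mathcal{B}) \le \E |\mathcal{B}| / N$. So estimates that hold on average over levels can be used at the level $j$. Fix $K > 2$ and large integers $L$ and $L'$. We use three such estimates.
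\begin{enumerate}
\item By \eqref{eq:normal}, $B(x,K|a|) \subset D_{j-L}$, except with probability $O(K 2^{-L}) + o(1)$.
\item We have $\lambda(D_j) \ge 4^{-L} \lambda(D_{j-L})$, except with probability $O(2^{-L}) + o(1)$. This is because $D_{j-L}$ has only $2^L$ subintervals of level $j$.
\item Restrict $\lambda$ and $\lambda_x$ to $D_{j-L}$, normalise them, and list the masses of the subintervals of level $j + L'$. The $\ell^1$ distance between the two lists tends to $0$ in probability.
\end{enumerate}
For (iii), note that the terms of \eqref{eq:info1} and \eqref{eq:info2}, with $m = L + L'$, are expected relative entropies between lists of this type, so Pinsker's inequality applies. For $x = \eta$ we use \eqref{eq:info1} and stationarity. For $x = \xi$ we use \eqref{eq:info2} with $M = \lfloor \sqrt{n} \rfloor$, for which the right hand side is $o(n)$. Here $T(j-L-M) = n$ with probability tending to $1$, because $\max_{k \le n} t_k$ and $j - i$ are both $\Lambda n + o(n)$, while $i/n$ is asymptotically uniform on $[0,C_0]$.

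Suppose the events in (i) and (ii) occur, and $|y| \le K - 2$. Divide the two integrals defining the profile by the mass of $D_{j-L}$. The results lie in $[0,1]$, and for $\lambda$ the denominator is at least $4^{-L}$. By (iii), and since $\varphi$ is $1$-Lipschitz, each changes by at most $2^{1-L'} + o(1)$ when $\lambda$ is replaced by $\lambda_x$. Letting $n$, then $L'$, then $L$ tend to infinity, we obtain $\Phi(\lambda,x,a) \approx \Phi(\lambda_x,x,a)$. The same three estimates give the bound on ratios, for both $\lambda$ and $\lambda_x$.

It remains to compare $\lambda_\eta$ with $\lambda_\xi$, which is its image under $A_W$. By \eqref{eq:osel} and stationarity, $\| A_W \| / |A_W \eta|$ is bounded in probability. Also $r \to 0$ in probability. So on $B(\eta,K r)$ the circle homeomorphism induced by $A_W$ has derivative $q(1 + o(1))$, in probability. With the bound on ratios for $\lambda_\eta$, this gives $\Phi(\lambda_\eta,\eta,r) \approx \Phi(\lambda_\xi,\xi,q r)$.
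\end{proof}

\begin{proof}[Proof of Theorem \ref{th:direction}]
Suppose for a contradiction that $h_* > 0$ and $h - h_* < \Lambda$. Let $Y_k$ be the level $k$ interval containing $\eta = A_W^{-1} \xi$. Let $\bar{q}$ record the sign of $q$ and the integer $\lfloor n \log |q| \rfloor$, so $\bar{q}$ takes $O(n^2)$ values. We have $H(W | \xi) \ge n h_*$, while (B) gives $H(W | \xi, Y_N) \le \log(C_0 n)$. Therefore
\begin{equation}
\sum_{k<N} H(Y_{k+1} | Y_k, \xi, \bar{q}) = H(Y_N | \xi, \bar{q}) \ge n h_* - O(\log n).
\label{eq:branch}
\end{equation}

Both $\eta$ and $q$ are functions of $(W,\xi)$. Let $W'$ be a conditionally independent copy of $W$ given $(i,\xi,\bar{q},Y_i)$, and let $\eta'$ and $q'$ be the same functions of $(W',\xi)$. Then $(W',\xi,i)$ has the same law as $(W,\xi,i)$. Also $q'/q \to 1$ uniformly, and $\theta = (\eta' - \eta)/r$ satisfies $|\theta| \le 1$.

A two-valued variable with probabilities $t$ and $1-t$ has entropy at most $2 \sqrt{t(1-t)}$. So by \eqref{eq:branch} and the Cauchy-Schwarz inequality, $\eta$ and $\eta'$ lie in different halves of $Y_i$ with probability at least $6c - o(1)$, where $c = h_*^2/(12 C_0^2)$. In particular $c \le \frac{1}{6}$. By \eqref{eq:normal}, $\eta$ is within $c r$ of an endpoint of $Y_{i+1}$ with probability $4c + o(1)$. Thus for large $n$,
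\begin{equation}
\Pb(|\theta| \ge c) \ge c.
\label{eq:theta}
\end{equation}

Let $\Psi = \Phi(\lambda,\eta,r)$. By Lemma \ref{le:profile}, $\Psi$ is bounded in probability on each bounded interval, and
\[
\Phi(\lambda,\eta',r) \approx \Phi(\lambda,\xi,q' r) \approx \Phi(\lambda,\xi,q r) \approx \Psi,
\]
where the middle step uses $q'/q \to 1$ and the bound on ratios. By the definition of a profile, $\Psi(y + \theta) = \Psi(\theta) \Phi(\lambda,\eta',r)(y)$ when $y$ is bounded and $r$ is small. Hence $\Psi(y + \theta) \approx \Psi(\theta) \Psi(y)$, and by induction $\Psi(y + k \theta) \approx \Psi(\theta)^k \Psi(y)$ for each fixed $k \ge 1$. Taking $y = 0$ and $y = -k \theta$ shows that $\Psi(k \theta) \Psi(-k \theta) \to 1$ in probability. So $\Psi(k \theta) + \Psi(-k \theta) \ge 1$ with probability tending to $1$.

Fix $K \ge 6$ and let $k_0 = \lfloor K \rfloor - 2 \ge \frac{K}{2}$. If $c \le |\theta| \le 1$, then $\sum_{|k| \le k_0} \varphi(t - k \theta)$ is at most $5/c$ and vanishes for $|t| > K$. By \eqref{eq:theta}, with probability at least $c - o(1)$,
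\[
\frac{K}{2} \le \sum_{|k| \le k_0} \Psi(k \theta) \le \frac{5}{c} \cdot \frac{\lambda(B(\eta,K r))}{\lambda(B(\eta,r))}.
\]
Since $\eta$ has law $\lambda$ and is independent of $i$, this contradicts Lemma \ref{le:sparse} with $\gamma = c/11$.
\end{proof}

\section{Folding and area-expansion on invariant probability measures}
\label{sec:folding}

Now let $f$ and $R$ be as in Theorem \ref{th:general}. A {\em stationary path} is a stationary process $(\bz_n,w_n)_{n \in \mathbb{Z}}$ that is almost surely a path in $B_{2R}$. By (A) it has $\Pb(\bz_0 \in \Sigma) = 0$. So $\bz_0$ determines $\cF_0$, and $\bz_{-k}$ carries the same information as $(\bz_0, w_{[-k,0)})$. For an ergodic stationary path we use the notation of \S\ref{sec:direction}. Area-expansion gives $\chi_1 + \chi_2 > 0$, so $\chi_1 > 0$.

\begin{lemma}
Every ergodic stationary path satisfies $h \le \chi_1 + \max(\chi_2,0)$.
\label{le:ruelle}
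\end{lemma}

This is Ruelle's inequality \cite{Ru78}; a proof for our setting is in Appendix \ref{app:proofs}. If $\chi_2 \le 0$ it gives $h \le \chi_1 \le \Lambda$. So by Theorem \ref{th:direction},
\begin{equation}
\chi_2 \le 0 \quad \Longrightarrow \quad h_* = 0.
\label{eq:hstar}
\end{equation}
Next we bound the folding entropy \cite{Ru96}, which measures the rate at which different orbits merge.

\begin{lemma}
Every ergodic stationary path satisfies $H(w_{-1} | \bz_0) \le \chi_1 + \chi_2$.
\label{le:folding}
\end{lemma}

\begin{proof}
Write $F = H(w_{-1} | \bz_0)$. Since $F \le h$, by Lemma \ref{le:ruelle} we may assume $\chi_2 < 0$. We may also assume $F > 0$. Let $(w'_k)_{k<0}$ be a conditionally independent copy of $(w_k)_{k<0}$ given $\bz_0$, with unstable direction $\xi'_0$. By Birkhoff's theorem $-\frac{1}{n} \log \Pb(w_{[-n,0)} | \bz_0) \to F$. So the law of the past given $\bz_0$ has no atoms, and the two pasts differ almost surely. By \eqref{eq:hstar} the past is a function of $(\bz_0,\xi_0)$. Hence $\xi_0 \ne \xi'_0$ almost surely.

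Let $W = w_{[-n,0)}$ and $W' = w'_{[-n,0)}$. The point $\bz_0$ lies in the convex set $\Gamma = f_W(B_{2R}) \cap f_{W'}(B_{2R})$. These two ellipses have widths $2^{\chi_2 n + o(n)}$, and their major axes converge to distinct directions. So almost surely $\Gamma$ has diameter at most $2^{\chi_2 n + o(n)}$.

Fix $0 < a < |\chi_2|/\chi_1$, and let $m = \lfloor a n \rfloor$ and $V = w_{[0,m)}$. For $k < m$, the set $f_{w_{[0,k)}}(\Gamma)$ contains $\bz_k$ and is determined by $(W,W',w_{[0,k)})$. The largest diameter of these $m$ sets tends to $0$ almost surely. The law of $\bz_k$ does not depend on $k$ and gives no mass to $\Sigma$. Therefore $(W,W',w_{[0,k)})$ determines $w_k$ with an error probability that tends to $0$ uniformly in $k < m$. By Fano's inequality $H(V | W,W') = o(n)$.

Since $W$ and $W'$ are independent given $\bz_0$, and $V$ is a function of $\bz_0$,
\[
I(W' ; \bz_0) = I(W' ; \bz_0, W) \ge I(W' ; V | W) = H(V | W) - o(n) \ge m h - o(n).
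\]
On the other hand $I(W' ; \bz_0) = H(W) - n F = n(h - F) + o(n)$. Thus $F \le (1-a) h$. Letting $a \to |\chi_2|/\chi_1$ and using $h \le \chi_1$ gives $F \le \chi_1 + \chi_2$.
\end{proof}

We now turn these statements about measures into a statement about one iterate. Fix $0 < s < \frac{1}{2}$ so small that
\begin{equation}
\| A_J^{-1} \|^{2s} < |\det A_J| \quad {\rm for~all~} J \in \cA.
\label{eq:s}
\end{equation}
For a word $w$ of length $n$, let $Z_w$ be the compact set of initial points of paths $(\bz_k,w_k)_{0 \le k < n}$ in $B_{2R}$. Let $\cW_n(\bz)$ be the set of such words with $\bz \in f_w(Z_w)$. Following \cite{Ts23}, define
\[
Q_n = \sup_{\bz \in \R^2} \; \sup_{\| v \| = 1} \sum_{w \in \cW_n(\bz)} \frac{1}{|\det A_w| \, \| A_w^{\sf T} v \|^{2s}}.
\]

\begin{theorem}
If $f$ is area-expanding and satisfies {\rm (A)} and {\rm (B)}, then $\inf_n Q_n = 0$.
\label{th:virtual}
\end{theorem}

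\begin{proof}
Suppose $Q_n > c > 0$ for all $n$. For each $n$ choose $\bz$ and $v$ for which the sum exceeds $c$, and choose $w \in \cW_n(\bz)$ at random with probability proportional to its term. Let $\bz_0,\ldots,\bz_n = \bz$ be the corresponding points, and let $v_k$ be the direction of $A_{[k,n)}^{\sf T} v$. Put $\psi(J,v) = \log |\det A_J| + 2s \log |A_J^{\sf T} v|$. Then $H(w) - \E \sum_{k<n} \psi(w_k,v_{k+1})$ is the logarithm of the sum. Since $(\bz_{k+1},v_{k+1})$ is a function of $w_{[k+1,n)}$, the chain rule gives
\[
\sum_{k<n} \Big( H(w_k | \bz_{k+1}, v_{k+1}) - \E \psi(w_k,v_{k+1}) \Big) \ge \log c.
\]
Move the origin of time to $k+1$, average the laws over $k$, and take a weak limit along a subsequence of $n$. We obtain a stationary process $(\bz_k,w_k,v_k)$ in which $(\bz_k,w_k)$ is a stationary path and $v_k = A_{w_k}^{\sf T} v_{k+1}$ as directions. The conditional entropy of a finite-valued variable, given a variable in a compact metric space, is a concave and upper semi-continuous function of their joint law. So the limit satisfies
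\begin{equation}
H(w_{-1} | \bz_0, v_0) \ge \E \psi(w_{-1},v_0).
\label{eq:variational}
\end{equation}
The pair $(\bz_0,v_0)$ determines the future of this process, and hence its ergodic component. So both sides of \eqref{eq:variational} are averages over ergodic components, and we may assume the process is ergodic.

The right hand side of \eqref{eq:variational} is then $\chi_1 + \chi_2 + 2 s \chi$, where $\chi = \lim \frac{1}{n} \log |A_{[-n,0)}^{\sf T} v_0|$ almost surely. By Oseledets' theorem either $\chi = \chi_1$, or else $\chi = \chi_2 < \chi_1$ and $v_0$ is perpendicular to $\xi_0$. Lemma \ref{le:folding} and \eqref{eq:variational} give $\chi \le 0$, so the second alternative holds and $\chi_2 \le 0$. By \eqref{eq:hstar} the left hand side of \eqref{eq:variational} is zero. But $\chi_2 \ge -\E \log \| A_{w_0}^{-1} \|$, so by \eqref{eq:s} the right hand side is positive. This is a contradiction.
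\end{proof}

\section{Transfer operators for piecewise-smooth perturbations}
\label{sec:transfer}

Here we prove Theorem \ref{th:general}. We combine the Fourier estimate behind virtual expansion \cite{Ts23} with the treatment of discontinuities in Sobolev spaces used in \cite{BaGo09,Th11}. The norm on $H^s(\R^2)$ is given by $\| u \|_{H^s}^2 = \| u \|_2^2 + [u]^2$, where
\[
[u]^2 = \iint \frac{|u(\bz) - u(\bz')|^2}{\| \bz - \bz' \|^{2+2s}} \,d\bz \,d\bz' = c_s \int \| v \|^{2s} |\hat{u}(v)|^2 \,dv.
\]
For a diffeomorphism $G$, let $\cT_G u = (u / |\det {\rm D} G|) \circ G^{-1}$. We use three standard facts.
\begin{itemize}
\item[(S1)] If finitely many Lipschitz functions satisfy $\sum_a \psi_a^2 \le 1$, then $\sum_a [\psi_a u]^2 \le 2 [u]^2 + C' \| u \|_2^2$. If $\sum_a \psi_a^2 = 1$, then also $[u]^2 \le 2 \sum_a [\psi_a u]^2 + C' \| u \|_2^2$. Here $C'$ depends only on $s$, the number of functions, and their Lipschitz constants.
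\item[(S2)] If $G$ is sufficiently $C^2$-close to the identity, then $\cT_G$ and composition with $G^{\pm 1}$ are bounded on $H^s$ by a constant depending only on $s$.
\item[(S3)] Since $0 < s < \frac{1}{2}$, multiplication by the indicator function of a half-plane is bounded on $H^s$ \cite{St67}. By symmetry the norm is the same for all half-planes.
\end{itemize}
The first two follow from the double integral, by the product rule for differences and by a change of variables.

Fix a smooth function $\zeta : \R^2 \to [0,1]$ that equals $1$ on $B_R$ and is supported in the interior of $B_{2R}$. We replace $\tf_J$ by $f_J + \zeta (\tf_J - f_J)$. This changes nothing in $B_R$, and for small $\ee$ makes each $\tf_J$ a diffeomorphism of $\R^2$. Fix $R' \ge 2R$ such that $\tf_J(B_{2R}) \subset B_{R'}$ for all $J$ and all small $\ee$, and define
\[
\cL u = \sum_{J \in \cA} \cT_{\tf_J} (\zeta 1_{P_J} u).
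\]
This operator is bounded on $H^s$ and does not increase the $L^1$ norm. On functions supported in $B_R$ it is the transfer operator of $\tf$.

\begin{lemma}
There exist $n$ and $\ee, K > 0$ such that every $\tf$ as in Theorem \ref{th:general} satisfies
\begin{equation}
\| \cL^n u \|_{H^s} \le \tfrac{1}{2} \| u \|_{H^s} + \tfrac{K}{2} \| u \|_1 \quad {\rm for~all~} u \in H^s \cap L^1.
\label{eq:LY}
\end{equation}
\label{le:LY}
\end{lemma}

\begin{proof}
Given $n$, we take $\ee$ small depending on $n$. Constants written $C$ are independent of $n$ and $\tf$, and constants written $C_n$ are independent of $\tf$. For words of length at most $n$ we have $\tf_w = f_w \circ G_w$, where $G_w$ tends to the identity in $C^2$ as $\ee \to 0$. Also
\[
\cL^n u = \sum_{|w| = n} \cT_{\tf_w} u_w \,, \qquad u_w = u \prod_{k<n} \big( \zeta 1_{P_{w_k}} \big) \circ \tf_{w_{[0,k)}} \,.
\]
By compactness, $u_w$ is supported in any prescribed neighbourhood of $Z_w$ once $\ee$ is small. We first show that
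\begin{equation}
\sum_w [u_w]^2 \le C [u]^2 + C_n \| u \|_2^2 \,.
\label{eq:cut}
\end{equation}
By (A), a point $\bz \in B_{2R}$ belongs to $Z_w$ for at most $|\cA|^{N_0}$ words $w$. If $\ee$ is small, all other $u_w$ vanish on a small disc about $\bz$. For the remaining words, the factor $1_{P_{w_k}} \circ \tf_{w_{[0,k)}}$ equals $1$ on this disc unless the $k^{\rm th}$ point of the path from $\bz$ lies in $\Sigma$. This leaves at most $N_0$ indicator factors. Each is the indicator of an affine preimage of a piece, composed with $G_{w_{[0,k)}}$. So by (S2) and (S3) it is a multiplier on $H^s$ of norm at most $C$. The product of the factors involving $\zeta$ is a single Lipschitz function with values in $[0,1]$, to which (S1) applies.

Cover $B_{2R}$ by finitely many of these discs. Take Lipschitz functions $\phi_a$ with $\sum_a \phi_a^2 = 1$, one vanishing on $B_{2R}$ and each of the others supported in one disc. These choices depend only on $f$ and $n$. We have shown that $\sum_w [\phi_a u_w]^2 \le C [\phi_a u]^2 + C_n \| u \|_2^2$ for each $a$. Summing over $a$ and using both parts of (S1) gives \eqref{eq:cut}.

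Next, each $\bz$ has a closed disc about it that meets $f_w(Z_w)$ only if $w \in \cW_n(\bz)$. Covering $B_{R'}$ in the same way, we obtain Lipschitz functions $\psi_a$ with $\sum_a \psi_a^2 = 1$, and points $\bz_a$, such that for small $\ee$
\[
\psi_a \cL^n u = \sum_{w \in \cW_n(\bz_a)} \cT_{f_w} U_{a,w} \,, \qquad U_{a,w} = \cT_{G_w} \big( (\psi_a \circ \tf_w) u_w \big).
\]
As $f_w$ is affine, the Fourier transform of $\cT_{f_w} U$ has modulus $|\hat{U}(A_w^{\sf T} v)|$. By the Cauchy-Schwarz inequality, with sums over $\cW_n(\bz_a)$,
\[
\| v \|^{2s} \Big( \sum_w |\hat{U}_{a,w}(A_w^{\sf T} v)| \Big)^2 \le Q_n \sum_w |\det A_w| \, \| A_w^{\sf T} v \|^{2s} \, |\hat{U}_{a,w}(A_w^{\sf T} v)|^2.
\]
Integrating over $v$ gives $[\psi_a \cL^n u]^2 \le Q_n \sum_w [U_{a,w}]^2$. Now sum over $a$ and use (S1), (S2), \eqref{eq:cut}, and the bound $\| \cL^n u \|_2 \le C_n \| u \|_2$. The result is
\[
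\| \cL^n u \|_{H^s}^2 \le C Q_n [u]^2 + C_n \| u \|_2^2 \,.
\]
By Theorem \ref{th:virtual} we can fix $n$ with $C Q_n \le \frac{1}{8}$. Splitting $\int |\hat{u}|^2$ at a large radius gives $C_n \| u \|_2^2 \le \frac{1}{8} [u]^2 + \frac{K^2}{4} \| u \|_1^2$ for some $K$, and \eqref{eq:LY} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Let $\cH$ be the space of complex-valued functions in $H^s$ supported in $B_{R'}$. It is invariant under $\cL$, and embeds compactly and densely in $L^1(B_{R'})$. By \eqref{eq:LY} and the theorem of Ionescu-Tulcea and Marinescu \cite{IoMa50,He93}, $\cH$ is the direct sum of finitely many finite-dimensional eigenspaces of $\cL$ with eigenvalues of modulus $1$, and a closed invariant subspace on which the spectral radius is less than $1$. By density, for $|\omega| = 1$ and every $u \in L^1(B_{R'})$, the averages $\frac{1}{k} \sum_{j<k} \omega^{-j} \cL^j u$ converge in $L^1$ to an element of $\cH \cap \ker(\cL - \omega)$. In particular, eigenvectors in $L^1(B_{R'})$ with $|\omega| = 1$ belong to $\cH$.
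\begin{enumerate}
\item
The density $\rho$ of an acip supported in $B_R$ satisfies $\cL \rho = \rho$. So $\rho \in \cH$, and \eqref{eq:LY} gives $\| \rho \|_{H^s} \le K$. By the Cauchy-Schwarz inequality, $\{ \rho > 0 \}$ has area at least $K^{-2}$. For distinct ergodic acips these sets are disjoint up to null sets, which bounds their number. The area bound also applies to the normalised restriction of $\rho$ to any invariant set of positive measure. So every such acip is a finite convex combination of ergodic ones.
\item
Let $Y$ be the set of points whose forward orbit stays in $B_R \setminus \Sigma$ and that lie in none of the basins. Then $\tf(Y) \subset Y$. If $Y$ has positive area, the averages of $\cL^j 1_Y$ converge to a positive multiple of an invariant density that vanishes outside $Y$. By (i), some ergodic acip then gives full measure to $Y$, contrary to Birkhoff's theorem. Points whose orbit meets $\Sigma$ form a null set, so (ii) follows.
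\item
Let $\nu$ be an ergodic acip supported in $B_R$, with density $\rho$. Its Lyapunov exponents sum to $\int \log |\det {\rm D} \tf| \,d\nu$, which is positive for small $\ee$. For mixing we follow \cite{HoKe82}. For $|\omega| = 1$, the eigenvectors of $\cL$ that vanish where $\rho = 0$ are the functions $e \rho$ with $e \circ \tf = \bar{\omega} e$ $\nu$-almost everywhere. So the ergodic system $(\tf,\nu)$ has finitely many eigenvalues. They are simple and form a group, hence are the $\ell^{\rm th}$ roots of unity for some $\ell$. The level sets of an eigenfunction for a primitive root split $\nu$ into $\ell$ cyclically permuted measures. Their normalised densities $\rho_1,\ldots,\rho_\ell$ span the same subspace of $\cH$ as these eigenvectors. For Lipschitz $\varphi$, $\cL^{\ell k}(\varphi \rho_j)$ therefore converges at a fixed exponential rate to an element of this subspace. Its support and integral force the limit to be $(\int \varphi \rho_j) \rho_j$. Integrating against a bounded $\psi$ completes the proof. \qedhere
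\end{enumerate}
\end{proof}

\section{Results for the border-collision normal form}
\label{sec:bcnf}

Corollary \ref{co:dense} says nothing about the normal form, which is a thin subset of the maps \eqref{eq:pwl}. We check the two conditions for it directly.

\begin{lemma}
If $\tau_L, \delta_L, \tau_R, \delta_R$ are non-zero rational numbers satisfying \eqref{eq:padic}, then the normal form with $\mu = \pm 1$ satisfies {\rm (A)} and {\rm (B)}.
\label{le:padic}
\end{lemma}

\begin{proof}
Suppose a path meets the line $x = 0$ three times, say $x_0 = x_j = x_k = 0$ with $0 < j < k$. We have
\[
x_{n+1} = \tau_{w_n} x_n - \delta_{w_{n-1}} x_{n-1} + \mu, \qquad 0 < n < k.
\]
Together these form a linear system with rational coefficients that has a real solution, so it has a rational solution. For that solution let $M = \max_{0<n<k} |x_n|_p$. The equation at an index $n$ attaining the maximum gives $|\tau_{w_n}|_p M \le \max(M,1)$, so $M < 1$. The equation at $n = j$ then gives $1 = |x_{j+1} + \delta_{w_{j-1}} x_{j-1}|_p < 1$. Hence (A) holds with $N_0 = 2$.

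For (B) we use the coordinate $t = x/y \in \mathbb{Q} \cup \{ \infty \}$. The matrices $A_L$, $A_L^{-1}$ and $U = A_R A_L^{-1}$ act by
\[
t \mapsto -\frac{\tau_L + 1/t}{\delta_L}, \qquad
t \mapsto -\frac{1}{\tau_L + \delta_L t}, \qquad
t \mapsto \frac{\delta_L t + \tau_L - \tau_R}{\delta_R}.
\]
Let $X$ be the set of $t$ with $|t|_p < |\tau_R|_p$, and let $Y$ be its complement. The first map sends $\{ |t|_p \ge |\tau_L|_p \}$ into $\{ |t|_p = |\tau_L|_p \}$. The second sends $Y \cup \{ |t|_p \le 1 \}$ into $\{ |t|_p \le 1 \}$. So $A_L^k Y \subset X$ for all $k \ne 0$. The third map fixes $t^* = \frac{\tau_L - \tau_R}{\delta_R - \delta_L}$, where $|t^*|_p = |\tau_R|_p$, and multiplies $|t - t^*|_p$ by $|\delta_L/\delta_R|_p > 1$. Every $t \in X$ has $|t - t^*|_p = |\tau_R|_p$, so $U^k X \subset Y$ for all $k \ne 0$. By the ping-pong lemma, $A_L$ and $U$ freely generate a free subgroup of ${\rm PGL}_2(\mathbb{Q})$. Hence so do $A_L$ and $A_R = U A_L$, and Lemma \ref{le:free} applies.
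\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose a point of $\cS$. By \cite[Lemma 3.1]{Si16d}, if all orbits of a continuous, linearly homogeneous map converge to $\bO$, then $\bO$ is asymptotically stable and the convergence is uniform on bounded sets. So there exists $N$ such that $\| g^N(\bz) \| \le \frac{1}{4} \| \bz \|$ for all $\bz$. On a neighbourhood $\mathcal{N}$ of the chosen point, $\| g^N(\bz) \| \le \frac{1}{3} \| \bz \|$ and the maps $g$ have a common Lipschitz constant. In particular $\cS$ is open.

Consider any family \eqref{eq:f} with parameters in $\mathcal{N}$. For any $\gamma > 0$ we have $\| f_\mu(\bz) - g(\bz) \| \le 2 |\mu| + \gamma \| \bz \|$ near $(\bO;0)$. Taking $\gamma$ small and comparing the first $N$ iterates of $f_\mu$ and $g$, we obtain $r, \mu_0 > 0$ such that
\[
\| f_\mu^N(\bz) \| \le \tfrac{1}{2} \| \bz \| + C |\mu|, \qquad
\| f_\mu^k(\bz) \| \le C (\| \bz \| + |\mu|), \quad 0 \le k \le N,
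\]
for all $\bz \in B_r$ and $|\mu| < \mu_0$. The constant $C$ depends only on $\mathcal{N}$, and we may assume $C \mu_0 \le \frac{r}{2}$. So for $\mu \ne 0$, every orbit starting in $B_r$ eventually stays in $B_{R |\mu|}$, where $R = C(2C+1) + 1$.

Now suppose the chosen point is rational and satisfies \eqref{eq:padic}. By Lemma \ref{le:padic} we can apply Theorem \ref{th:general}, with this $R$, to its two normal forms with $\mu = \pm 1$. The components of the rescaled map $\bz \mapsto f_\mu(|\mu| \bz)/|\mu|$ differ by $O(\mu)$ in $C^2(B_{2R})$ from those of its own normal form with $\mu = \pm 1$. After shrinking $\mathcal{N}$, and then $\mu_0$, the rescaled map is therefore one of the maps $\tf$ covered by Theorem \ref{th:general}. Preimages of null sets under $f_\mu$ are null near $\bO$, so scaling back gives (i)--(iii). Finally let $\cU$ be the union of these neighbourhoods $\mathcal{N}$. It is dense in $\cS$ because the rationals with any given non-zero $p$-adic absolute value are dense in $\R$.
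\end{proof}

The numerical study in \cite{Si16d} uses $\delta_L = \frac{7}{5}$ and $\delta_R = -\frac{6}{5}$. These values are compatible with \eqref{eq:padic} for $p = 2$. So $\cU$ also meets the stability region in that two-parameter slice in a relatively open and dense set. For an example that can be checked by hand, take
\begin{equation}
(\tau_L,\delta_L,\tau_R,\delta_R) = \big( \tfrac{21}{10}, \tfrac{7}{5}, -\tfrac{3}{4}, -\tfrac{6}{5} \big),
\label{eq:example}
\end{equation}
which satisfies \eqref{eq:padic} for $p = 2$. Here $g$ maps the plane into $y \ge 0$ and $A_L$ has non-real eigenvalues, so every orbit reaches the closed first quadrant. This quadrant is the union of three sectors, on which $g$, $g^2$ and $g^3$ respectively are linear and act on spanning vectors as follows:
\begin{align*}
g &: & (0,1) &\mapsto (1,0), & (1,\tfrac{3}{4}) &\mapsto (0,\tfrac{6}{5}), \\
g^2 &: & (1,\tfrac{3}{4}) &\mapsto (\tfrac{6}{5},0), & (1,\tfrac{5}{28}) &\mapsto (0,\tfrac{4}{5}), \\
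g^3 &: & (1,\tfrac{5}{28}) &\mapsto (\tfrac{4}{5},0), & (1,0) &\mapsto (\tfrac{21}{80},\tfrac{21}{40}).
\end{align*}
Each sector returns to the quadrant with $4x + 5y$ multiplied by at most $0.92$. So all orbits converge to $\bO$, and \eqref{eq:example} belongs to $\cU$. For $\mu > 0$ this normal form has a saddle fixed point with $x = \frac{20}{11} \mu$, so none of its iterates is piecewise-expanding. Also $A_L$ preserves no proper cone.

Some non-degeneracy is needed in Theorem \ref{th:general}. The map $g$ with parameters \eqref{eq:example} satisfies (B) but has no acip, so (A) cannot be omitted. Exceptions also occur for $\mu \ne 0$. With parameters $(2.4, 1.35, -0.6, -1.35)$ and $\mu = 1$, the substitution $u = 0.9 x + y$ turns the normal form into $(x,u) \mapsto (u + 1 - 1.5 |x|, \,0.9 u + 0.9)$. The rectangle $[-7,11] \times [8.9,9.1]$ is forward invariant, and all of its orbits approach the line $u = 9$.

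Lastly we prove the conjecture on eigenvalues stated in \cite[\S 8]{Si16d}. It shows that, in any dimension, the two matrices at a stable fixed point are never both expanding.

\begin{theorem}
Let $g : \R^d \to \R^d$ be continuous, and given by matrices $A_L$ and $A_R$ on the two sides of a hyperplane through $\bO$. If all eigenvalues of $A_L$ and $A_R$ have modulus greater than $1$, then $\bO$ is not Lyapunov stable.
\end{theorem}

\begin{proof}
The matrix $A_L^{-1} A_R$ fixes the hyperplane pointwise. If its determinant is positive, it preserves each side, so $g$ is injective. Then $g$ multiplies volumes by at least $\min_J |\det A_J| > 1$, so the iterates of any ball about $\bO$ are not uniformly bounded. If its determinant is negative, one of the polynomials $\det(t I - A_J)$ is negative at $t = 0$ and so has a positive root. This root exceeds $1$. One of the two rays in a corresponding eigendirection lies in the closed half-space on which $g = A_J$, and orbits on this ray diverge.
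\end{proof}

\section{Summary and open problems}
\label{sec:conc}

We have shown that, for an open and dense set of parameters, a planar border-collision bifurcation with a stable fixed point and area-expanding components creates finitely many chaotic attractors of positive area. They exist on both sides of the bifurcation and persist under all $C^2$ higher order terms. Invariant cones are replaced by an algebraic property of the two matrices, which prevents different itineraries from sharing an unstable direction.

Three questions are not settled here. First, we have not shown that $\cU$ has full measure in $\cS$. Our method would require a condition like (B) for almost every pair of matrices, which resembles the Diophantine problem raised in \cite{GaJa99}. Second, the attractors are two-dimensional in the sense of having positive area, and we do not know whether they always have interior points. Third, Theorem \ref{th:direction} and Lemma \ref{le:folding} are planar. It is natural to expect Theorem \ref{th:main} to hold for volume-expanding bifurcations in $\R^d$, and a proof would seem to need versions of both results for Oseledets flags.

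\appendix
\section{Additional proofs}
\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{le:free}]
Condition (B) is unaffected by scalar factors, so we may assume the $A_J$ are integer matrices. Let $\cV$ be the set of words $w$ of length $n$ for which $A_w^{-1} \xi$ lies in a given arc of length $2^{-C_0 n}$. Fix $w^* \in \cV$ and let $M_w = A_w \,{\rm adj}(A_{w^*})$ for $w \in \cV$. There exists $K_0 > 1$, depending only on the matrices, such that $\| M_w \|$ and $\kappa(A_w)$ are at most $K_0^n$. The integer matrix $M_w$ moves $\xi$ by at most $K_0^n 2^{-C_0 n}$. So in an orthonormal basis whose first vector lies in $\xi$, its lower left entry has modulus at most $\pi K_0^{2n} 2^{-C_0 n}$.

The quartic polynomial $\det(M M' - M' M)$ vanishes when $M$ and $M'$ are upper triangular. So for $w, w' \in \cV$, the integer $\det(M_w M_{w'} - M_{w'} M_w)$ is $O(K_0^{5n} 2^{-C_0 n})$. If $C_0$ is large enough it is zero, for every $n \ge 1$. Equivalently $M_w M_{w'} M_w^{-1} M_{w'}^{-1}$ has trace $2$, so $M_w$ and $M_{w'}$ have a common complex eigenvector \cite[\S 4.3]{Be83}. Their classes in ${\rm PGL}_2(\R)$ then generate a solvable subgroup of a free group, so they commute. Hence the classes of all the $M_w$, which are distinct, lie in one cyclic subgroup. Each has reduced length at most $2n$, whereas the $k^{\rm th}$ power of a non-trivial element has length at least $|k|$. Therefore $|\cV| \le 4n + 1$, and (B) holds once $C_0 \ge 5$.
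\end{proof}

\begin{proof}[Proof of Corollary \ref{co:dense}]
By Theorem \ref{th:general} it suffices to show that maps satisfying (A) and (B) are dense. Take a prime $p \ge 2 |\cA|$, and $|\cA|$ matrices of rank one over $\mathbb{F}_p$ whose images and kernels are $2 |\cA|$ distinct lines. Tuples $(A_J)$ of invertible rational matrices that have denominators prime to $p$, and reduce to these matrices modulo $p$, are dense. Taking the adjugate of a rank one matrix exchanges its image and kernel. So any non-trivial reduced word in the $A_J$ and their adjugates has rank one modulo $p$, and is not scalar. By Lemma \ref{le:free}, the matrices $t A_J$ satisfy (B) for all $t \ne 0$.

Next perturb the $b_J$ so that none lies in $\Sigma$, and consider the map with components $t A_J \bz + b_J$. Suppose a path has $\bz_n$ on a line $\{ \ell(\bz) = c \}$ of $\Sigma$, where $\ell$ is linear and $n \ge 1$. Then
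\[
\ell(A_{[0,n)} \bz_0) = c \,t^{-n} - \sum_{k<n} t^{-1-k} \ell(A_{[k+1,n)} b_{w_k}).
\]
The right hand side is a polynomial in $1/t$ of degree exactly $n$, because $c \ne \ell(b_{w_{n-1}})$. Suppose this occurs for three distinct values of $n \ge 1$. The three linear forms in $\bz_0$ satisfy a non-trivial linear relation whose coefficients do not involve $t$. So $1/t$ is a root of one of countably many non-zero polynomials. For all other $t$, (A) holds with $N_0 = 3$, and we can take $t$ close to $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:ruelle}]
Let $[\bz]_j$ be the dyadic square of side $2^{-j}$ containing $\bz$, and fix $n$. The finite-valued stationary process $([\bz_{kn}]_j, w_{[kn,kn+n)})_{k \in \mathbb{Z}}$ has entropy at least $n h$. Conditioning only on the previous term gives
\[
n h \le H \big( [\bz_n]_j \,\big|\, [\bz_0]_j, w_{[0,n)} \big) + H \big( w_{[0,n)} \,\big|\, [\bz_0]_j \big).
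\]
The last term tends to $0$ as $j \to \infty$, because $\bz_0$ determines $w_{[0,n)}$. An affine map with singular values $\sigma_1$ and $\sigma_2$ sends a dyadic square to a set meeting at most $C \max(1,\sigma_1) \max(1,\sigma_2)$ dyadic squares of the same size, where $C$ is an absolute constant. So the first term is at most the expected logarithm of this number for $A_{[0,n)}$. Dividing by $n$ and letting $n \to \infty$ gives the result.
\end{proof}

\end{document}
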